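\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\p}{\partial}
\newcommand{\dd}{{\rm d}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Hess}{Hess}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}

\title{Light cones without reversibility, and a law of inertia\\ for pseudo-Minkowski spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We prove that in dimension at least three every pseudo-Minkowski Lagrangian is turned into a quadratic form of the same signature by a positively homogeneous diffeomorphism. In particular, a Finsler spacetime of dimension at least three has exactly two light cones at each point, whether or not it is reversible. We determine which pairs of cones occur, and show that the Lagrangian can be prescribed on each of them independently. Finally, we show that a timelike and a spacelike linear subspace of complementary dimensions are guaranteed to exist only in definite and Lorentzian signatures.
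\end{abstract}

\section{Introduction}

In Beem's formulation of Lorentz-Finsler geometry \cite{beem} the Lagrangian is defined for every non-zero tangent vector, and the only condition placed on it, besides homogeneity, concerns the signature of its vertical Hessian. The light cones are not part of the data. Their number and position have to be deduced, and this is a problem about a single tangent space.

\begin{definition}
Let $V$ be a real vector space of dimension $n+1\ge 2$ and let $2\le k\le\infty$. A $C^k$ function $L\colon V\backslash 0\to\R$ is a {\em pseudo-Minkowski Lagrangian} if $L(sv)=s^2L(v)$ for $s>0$ and its Hessian $g_v$ is non-degenerate for every $v\neq 0$. It has {\em signature} $(p,q)$ if $g_v$ has $p$ negative and $q$ positive eigenvalues. It is {\em Lorentzian} if $p=1$, and {\em reversible} if $L(-v)=L(v)$. A non-zero vector is {\em timelike}, {\em lightlike} or {\em spacelike} according as $L$ is negative, zero or positive on it, and {\em causal} if it is not spacelike. We write $I=\{L<0\}$ and $E=\{L=0\}$.
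\end{definition}

A Finsler spacetime is a manifold with a Lorentzian Lagrangian on each tangent space, together with a continuous choice of one component of $I$, called future.

Beem and Perlick \cite{beem,perlick} showed that in Lorentzian signature the components of $I$ are convex. In two dimensions there can be any number $m\ge2$ of them, as one sees from $L=r^2\cos m\theta$ in polar coordinates \cite{lmo}. The main theorem of Minguzzi's paper \cite[Theorem 7]{min} states that there are exactly two if $\dim V\ge 3$ {\em and $L$ is reversible}. As far as we know, the last hypothesis has not been removed. It is retained in \cite{lmo}, the existence of just two components is part of the definition of Finsler spacetime in \cite{minconv}, and in the recent work \cite{min26} the past cone is regarded as meaningful only under reversibility. We are led to the following questions, all for $\dim V\ge3$.
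\begin{itemize}
\item[(i)] Does a non-reversible Lorentzian Lagrangian have exactly two cones?
\item[(ii)] In arbitrary signature, does the signature alone determine how $I$ and $E$ sit in $V$, as it does for quadratic forms?
\end{itemize}
Both answers are affirmative. Theorem \ref{main} shows that $L$ becomes
\[
Q_{p,q}(x,y)=\tfrac12\big(-|x|^2+|y|^2\big),\qquad (x,y)\in\R^p\times\R^q,
\]
after a positively homogeneous change of variables which is as differentiable as $L$. No signature is excluded, and the examples above show that the bound on the dimension is necessary.

Such a change of variables forgets the linear structure of $V$, so two more questions arise.
\begin{itemize}
\item[(iii)] Which pairs of convex cones are the future and past cones of a Lorentzian Lagrangian? Does the Lagrangian on one cone constrain that on the other?
\item[(iv)] Is $L$ negative on some linear subspace of dimension $p$, and positive on one of dimension $q$?
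\end{itemize}
The closest work on (iii) is \cite{minext}. There a Lagrangian given on one cone is extended to the whole slit tangent bundle, the second cone being produced by the construction, and it is noted that a reversible extension could not be obtained. Theorem \ref{pairs} gives, on a tangent space, a necessary and sufficient condition for extending Lagrangians given on two cones, and it provides the reversible extension. Theorem \ref{linear} shows that the answer to (iv) is affirmative for all $L$ of a given signature if and only if $\min(p,q)\le1$.

The starting point of our proof is Minguzzi's theorem that the Legendre map is bijective \cite[Theorem 6]{min}. It is classical that a gradient map carries information on sublevel sets. Khimshiashvili's formula \cite{khim} relates its degree to their Euler characteristic, and would give another route to (i). Critical groups and the Conley index have been used to study the index of gradient maps in \cite{gt,szz}. Invariants of this kind do not determine a diffeomorphism type, let alone an embedding. We use instead the family $L+c\,z|z|$, with $z$ a suitable linear form, which deforms the causal directions into a hemisphere and meets just one singularity on the way.

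\section{The geometry of a tangent space}

Throughout this section $\dim V=n+1\ge3$. We fix a Euclidean scalar product on $V$, with unit sphere $S$, and set
\[
A=\{v\in S\colon L(v)\le0\}.
\]
Smooth means $C^\infty$. A map $\Phi$ is {\em homogeneous} if $\Phi(sv)=s\Phi(v)$ for $s>0$. The {\em Legendre map} is $\ell(v)=\dd L_v=g_v(v,\cdot)$. It is homogeneous, it does not vanish, and $\ell(v)(v)=2L(v)$. We need three results from \cite{min}. None of them requires reversibility, and we apply them only to smooth Lagrangians.
\begin{itemize}
\item[(M1)] In every signature $\ell\colon V\backslash0\to V^*\backslash0$ is a bijection (Theorem 6 and the remark following it).
\item[(M2)] For Lorentzian $L$, the closures in $V$ of the components of $I$ are convex cones which are sharp (they contain no line), and any two of them meet only at the origin (Theorem 2, Proposition 1, Corollary 2).
\item[(M3)] For Lorentzian $L$, distinct components of $I$ satisfy $I^\alpha\cap(-I^\beta)\ne\emptyset$ (Proposition 4).
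\end{itemize}

\subsection{Reduction to the causal directions}

\begin{lemma}\label{reduce}
Let $L$ and $L'$ be pseudo-Minkowski Lagrangians on $V$, with $L'$ smooth.
\begin{itemize}
\item[(a)] If $L$ is $C^k$ and $L'$ is sufficiently $C^1$-close to $L$ on $S$, then $L'=L\circ\Phi$ for a homogeneous $C^k$ diffeomorphism $\Phi$ of $V\backslash0$.
\item[(b)] If $L$ is smooth and a diffeomorphism $f$ of $S$ carries $\{L'\le0\}\cap S$ onto $A$, then $L'=L\circ\Phi$ for a smooth homogeneous diffeomorphism $\Phi$ of $V\backslash 0$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) By approximating the gradient of $L$ we find a smooth homogeneous vector field $X$ on $V\backslash0$ with $\dd L(X)>0$. Its flow $\varphi_\tau$ commutes with positive dilations, and $\p_\tau L(\varphi_\tau\theta)$ has a positive lower bound for $|\tau|\le1$, $\theta\in S$. Hence, for $L'$ close to $L$, the equation $L(\varphi_\tau\theta)=L'(\theta)$ has a unique solution $\tau(\theta)\in(-1,1)$. By the implicit function theorem $\tau$ is $C^k$, and it tends to zero in $C^1$ as $L'$ tends to $L$ in $C^1$. The homogeneous map $\Phi(v)=\varphi_{\tau(v/|v|)}(v)$ is then $C^1$-close to the identity on $S$, so it is a diffeomorphism.

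(b) At a zero of $L$ the radial derivative vanishes while $\ell\neq0$, so zero is a regular value of $L|_S$. The same holds for $L'$. Thus $L\circ f$ and $L'|_S$ have the same signs and the same regular zero set, and their quotient extends to a smooth positive function $\mu$ on $S$. Set $\Phi(s\theta)=s\,\mu(\theta)^{-1/2}f(\theta)$.
\end{proof}

\subsection{A deformation with a single singularity}

Let $L$ be smooth, with $p\ge1$, and let $u$ be a minimum point of $L|_S$. Put $z(v)=u\cdot v$. The first order condition at $u$ reads
\begin{equation}\label{eig}
\ell(u)=2L(u)\,z ,
\end{equation}
so $u$ is an eigenvector of $g_u$ with eigenvalue $2L(u)$. The second order condition says that this eigenvalue is the smallest. Therefore $L(u)<0$, and $g_u$ has signature $(p-1,q)$ on $T_uS=\ker z$. From (\ref{eig}) and (M1) we obtain
\begin{equation}\label{unique}
\theta\in S,\quad \mu\geq0,\quad \ell(\theta)=-\mu z\qquad\Longrightarrow\qquad\theta=u .
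\end{equation}

Fix a smooth odd function $\psi\colon\R\to\R$ with $\psi'>0$ and $\psi(s)=s|s|$ for $|s|\ge1$. For $0<\delta<1$ let $\psi_\delta(s)=\delta^2\psi(s/\delta)$. Then $\psi_\delta(s)=s|s|$ for $|s|\ge\delta$, while
\begin{equation}\label{psi}
|\psi_\delta(s)|\le C\delta\,\psi_\delta'(s)\qquad\text{for } |s|\le\delta,
\end{equation}
with $C$ independent of $\delta$. We consider the functions on $S$
\[
F_t=(1-t)L+t\,\psi_\delta(z),\qquad 0\le t\le1 .
\]
A {\em singular zero} of a function on $S$ is a point where the function and its differential both vanish.

\begin{lemma}\label{pencil}
For sufficiently small $\delta$ there is $t_0\in(0,1)$ such that $F_t$ has no singular zero for $t\ne t_0$, while $u$ is the only singular zero of $F_{t_0}$. It is non-degenerate, of index $p-1$, and $\p_tF_t(u)>0$.
\end{lemma}

\begin{proof}
The zero set of $F_1$ is the equator $\{z=0\}$, and it is regular because $\psi_\delta'>0$. For $t<1$ we may study $L+c\,\psi_\delta(z)$, where $c=t/(1-t)\in[0,\infty)$.

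We claim that for small $\delta$ no member of this family has a singular zero in the band $|z|<\delta$. Otherwise there are $\delta_i\to0$, $c_i\ge0$ and corresponding singular zeros $\theta_i$ with $|z(\theta_i)|<\delta_i$. Put $\mu_i=c_i\psi_{\delta_i}'(z(\theta_i))\ge0$. The covector $\ell(\theta_i)+\mu_iz$ vanishes on $T_{\theta_i}S$, and the norm of $z$ on this hyperplane tends to one, so the $\mu_i$ are bounded. By (\ref{psi}),
\[
|L(\theta_i)|=c_i\,|\psi_{\delta_i}(z(\theta_i))|\le C\delta_i\mu_i\to0 .
\]
Along a subsequence $\theta_i\to\theta$ and $\mu_i\to\mu\ge0$, with $L(\theta)=z(\theta)=0$. The covector $\ell(\theta)+\mu z$ vanishes on $T_\theta S$ and also on $\theta$, so it is zero. By (\ref{unique}) $\theta=u$, which contradicts $z(\theta)=0$.

Now let $\theta$ be a singular zero with $|z(\theta)|\ge\delta$. At $\theta$ our function agrees to first order with the restriction of $G=L+c\,z|z|$, which is positively homogeneous of degree two. Since $G(\theta)=0$, the radial derivative of $G$ vanishes as well, and so
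\[
0=\dd G_\theta=\ell(\theta)+2c\,|z(\theta)|\,z .
\]
By (\ref{unique}) $\theta=u$, and then $c=-L(u)>0$. Conversely, for this value of $c$ Eq.\ (\ref{eig}) gives $G(u)=0$ and $\dd G_u=0$. The Hessian of $G|_S$ at $u$ is therefore the restriction of $g_u+2c\,z\otimes z$ to $\ker z$, which has signature $(p-1,q)$. Finally, $\p_tF_t(u)=1-L(u)>0$.
\end{proof}

\begin{lemma}\label{handle}
The manifold $A$ is diffeomorphic to a closed $n$-ball with one handle of index $p-1$ attached.
\end{lemma}

\begin{proof}
Along a smooth path of functions without singular zeros, the sets where the functions are non-positive are ambient isotopic. So $\{F_t\le0\}$ is diffeomorphic to $A$ for $t<t_0$, and to a closed hemisphere for $t>t_0$.

The family is not monotone in $t$, so we compare it with the sublevel sets of $f=F_{t_0}$. For small $\epsilon\ne0$ write $F_{t_0+\epsilon}=f+\epsilon R_\epsilon$. The functions $R=(1-s)R_\epsilon+s$, $0\le s\le1$, are uniformly bounded in $C^1$, and $R(u)$ has a positive lower bound. Suppose that $\theta$ is a singular zero of $f+\epsilon R$. Then $f(\theta)=O(\epsilon)$ and $\dd f_\theta=O(\epsilon)$. Since $u$ is the only singular zero of $f$ and is non-degenerate, $|\theta-u|=O(\epsilon)$, whence $f(\theta)=O(\epsilon^2)$. It follows that
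\[
0=f(\theta)+\epsilon R(\theta)=\epsilon R(u)+O(\epsilon^2),
\]
which is impossible for small $\epsilon$. Thus $\{F_{t_0+\epsilon}\le0\}$ is diffeomorphic to $\{f\le-\epsilon\}$, for either sign of $\epsilon$.

For small $\epsilon>0$, then, $\{f\le-\epsilon\}$ is a ball, $\{f\le\epsilon\}$ is diffeomorphic to $A$, and $u$ is the only critical point of $f$ in $f^{-1}([-\epsilon,\epsilon])$. The claim follows from Morse theory \cite[Ch.\ VII]{kos}.
\end{proof}

For $p=1$ the lemma says that $A$ consists of two disjoint balls, which already answers (i) for smooth $L$.

\subsection{The law of inertia}

Besides isotopy extension and the uniqueness of closed tubular neighborhoods \cite{kos}, we use three classical theorems on smooth embeddings.
\begin{itemize}
\item[(T1)] Any two embeddings $S^r\to S^m$ are isotopic if $m\ge2r+2$ (Whitney \cite{whitney}).
\item[(T2)] The same holds if $m=2r+1$ and $r\ge2$ (Wu \cite{wu}, see also \cite{haefliger}).
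\item[(T3)] A knot in $S^3$ whose complement has infinite cyclic fundamental group is trivial (Papakyriakopoulos \cite{papa}).
\end{itemize}

We can now prove our main result, which answers (ii).

\begin{theorem}[Law of inertia]\label{main}
Let $\dim V\ge3$ and let $L$ be a $C^k$ pseudo-Minkowski Lagrangian of signature $(p,q)$, $2\le k\le\infty$. There is a homogeneous $C^k$ diffeomorphism $\Phi\colon\R^{p+q}\backslash0\to V\backslash0$ such that
\[
L\circ\Phi=Q_{p,q}.
\]
\end{theorem}

\begin{proof}
A smooth positively homogeneous function of degree two which is $C^2$-close to $L$ on $S$ is again a Lagrangian of signature $(p,q)$. By Lemma \ref{reduce}(a) we may therefore assume that $L$ is smooth. Replacing $L$ by $-L$ if necessary, we may also assume that $p\le q$. Identify $V$ isometrically with $\R^{p+q}$. By Lemma \ref{reduce}(b) it suffices to find a diffeomorphism of $S$ which carries $A_0=\{Q_{p,q}\le0\}\cap S$ onto $A$. If $p=0$ both sets are empty, because $2L(v)=g_v(v,v)>0$. So let $r=p-1\ge0$, and note that $n\ge2r+1$.

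We first show that $A$ is a closed tubular neighborhood of an embedded $r$-sphere. For $r=0$ this is Lemma \ref{handle}. For $r\ge1$ the handle is attached to the ball along an embedding $S^{r-1}\to S^{n-1}$. As $n-1\ge2(r-1)+2$, this embedding is standard up to isotopy, by (T1). By the uniqueness of tubular neighborhoods, we can identify both the ball and the handle with $D^r\times D^{n-r}$ in such a way that they are glued along $S^{r-1}\times D^{n-r}$ by a map
\[
(\theta,y)\mapsto(\theta,O(\theta)y),\qquad O(\theta)\in {\rm O}(n-r).
\]
Hence $A$ is diffeomorphic to a linear disc bundle over $S^r$. Having codimension zero in $S$, it is a closed tubular neighborhood of the zero section $\Sigma$.

Next, $\Sigma$ is isotopic to the great sphere $\Sigma_0=S\cap(\R^p\times0)$. Since $n\ge2$, this follows from (T1) or (T2) unless $r=1$ and $n=3$, that is, unless $p=q=2$. In that case the previous paragraph applies to $-L$ as well. It shows that $\{L\ge0\}\cap S$, which is the exterior of the knot $\Sigma$, is a disc bundle over a circle. So $\Sigma$ is trivial by (T3).

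The set $A_0$ is a closed tubular neighborhood of $\Sigma_0$. Isotopy extension and the uniqueness of closed tubular neighborhoods now give the required diffeomorphism.
\end{proof}

\begin{corollary}\label{two}
Let $\dim V\ge3$ and $p,q\ge1$. Then $I$ is diffeomorphic to $S^{p-1}\times\R^{q+1}$ and $E$ to $S^{p-1}\times S^{q-1}\times\R$. In particular, every $C^2$ Lorentzian Lagrangian, reversible or not, has exactly two timelike cones and two light cones.
\end{corollary}

\begin{remark}
The map $\Phi$ cannot be more differentiable than $L$, since $L=Q_{p,q}\circ\Phi^{-1}$. By homogeneity, it extends to a bi-Lipschitz homeomorphism $\R^{p+q}\to V$.
\end{remark}

\subsection{Which pairs of cones occur}

We turn to question (iii).

\begin{definition}
A {\em Lorentz-Finsler cone} is a pair $(C,L_C)$, where $C\subset V$ is a closed sharp convex cone with non-empty interior and $L_C$ is a smooth function on an open conic neighborhood of $C\backslash0$. We require $L_C$ to be positively homogeneous of degree two, to have Lorentzian Hessian, to be negative on $\Int C$ and to vanish on $\p C\backslash0$.
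\end{definition}

As in \cite{minext}, we shall extend a Lagrangian by constructing the hypersurface $\{L=1\}$. We describe this hypersurface through the support functions of its sections, as one does for the convex-concave sets of Khovanskii and Novikov \cite{kn1}. The advantage is that all the conditions to be met become linear inequalities.

\begin{theorem}\label{pairs}
Let $\dim V\ge3$ and let $(C_+,L_+)$, $(C_-,L_-)$ be Lorentz-Finsler cones. There is a smooth Lorentzian Lagrangian $L$ on $V\backslash 0$ whose two causal cones are $C_\pm$, and which equals $L_\pm$ on $C_\pm\backslash 0$, if and only if
\begin{equation}\label{cond}
C_+\cap C_-=\{0\}\qquad\text{and}\qquad \Int C_+\cap(-\Int C_-)\ne\emptyset .
\end{equation}
If $C_-=-C_+$ and $L_-(v)=L_+(-v)$, then $L$ can be chosen reversible. Thus every Lorentz-Finsler cone has a reversible extension.
\end{theorem}

\begin{proof}
Necessity follows from (M2) and (M3). Assume (\ref{cond}).

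{\em Step 1: coordinates.} The cones are sharp and meet only at the origin, so the convex hull of $(C_+\cup-C_-)\cap S$ does not contain $0$. Hence there is a linear form $t$ which is positive on $C_+\backslash0$ and negative on $C_-\backslash0$. Choose $e\in\Int C_+\cap(-\Int C_-)$ with $t(e)=1$, and coordinates $(t,x)\in\R\times\R^n$ in which $e=(1,0)$. The sections $B_\pm=\{x\colon(\pm1,x)\in C_\pm\}$ are convex bodies containing $0$ in their interior, so their support functions $b_\pm(\nu)$ are positive for $\nu\ne0$.

Let $\rho_\pm(x)=L_\pm(\pm1,x)$. At a lightlike vector $v$, the form $g_v$ is positive semidefinite on $\ker\ell(v)$, with kernel $\R v$. Consequently $\dd\rho_\pm\ne0$ on $\p B_\pm$, and $\Hess\rho_\pm$ is positive definite on the tangent spaces of $\p B_\pm$. For small $|s|$ the level set $\{\rho_\pm=s\}$ near $\p B_\pm$ therefore bounds a convex body of positive curvature. Its support function $\sigma_\pm(s,\nu)$ is smooth for $\nu\ne0$ and satisfies
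\[
\sigma_\pm(0,\cdot)=b_\pm,\qquad \p_s\sigma_\pm>0 .
\]

{\em Step 2: a family of convex bodies.} We construct a smooth function $h(t,\nu)$ on $\R\times(\R^n\backslash0)$, homogeneous in $\nu$, such that
\begin{equation}\label{adm}
\Hess_\nu h>0\ \text{ on }\nu^\perp,\qquad h-t\,\p_th>0,\qquad\p_t^2h>0,
\end{equation}
and $h=|t|\,\sigma_\pm(t^{-2},\nu)$ for large $\pm t$. The function
\[
h_0=\tfrac12\big(\sqrt{t^2+1}+t\big)\,b_+ +\tfrac12\big(\sqrt{t^2+1}-t\big)\,b_-
\]
satisfies (\ref{adm}), and we correct it for large $|t|$. For $t>0$ write $h=t\,\sigma(s,\nu)$ with $s=t^{-2}$. Then
\begin{equation}\label{sig}
h-t\,\p_th=2t^{-1}\p_s\sigma,\qquad \p_t^2h=2t^{-3}\big(\p_s\sigma+2s\,\p_s^2\sigma\big).
\end{equation}
The function $\sigma_0$ which corresponds to $h_0$ is smooth up to $s=0$, where $\sigma_0=b_+$ and $\p_s\sigma_0=(b_++b_-)/4>0$. Given a small $\delta>0$, choose a smooth $\beta\colon(0,\infty)\to[0,1]$ which equals $1$ near zero, vanishes for $s\ge\delta$, and satisfies $|s\beta'|+|s^2\beta''|\le\delta$. A slowly varying function of $\log s$ will do. Set
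\[
\sigma=(1-\beta)\sigma_0+\beta\sigma_+ .
\]
The first condition in (\ref{adm}) is preserved under convex combinations. Since $\sigma_+-\sigma_0=O(s)$, for $0<s\le\delta$ and $|\nu|=1$ we have
\[
\p_s\sigma=(1-\beta)\,\p_s\sigma_0+\beta\,\p_s\sigma_++O(\delta),\qquad s\,\p_s^2\sigma=O(\delta).
\]
By (\ref{sig}), the other two conditions hold for small $\delta$. The correction for $t<0$ is the same, with the roles of the cones exchanged.

{\em Step 3: the Lagrangian.} Let $K_t$ be the convex body with support function $h(t,\cdot)$, and let $P=\bigcup_t\{t\}\times\p K_t$. This is a smooth hypersurface, parametrized by
\[
v(t,\nu)=(t,\nabla_\nu h),\qquad |\nu|=1 .
\]
The covector $\vartheta=(-\p_th,\nu)$ annihilates its tangent space, and $\vartheta(v)=h-t\,\p_th>0$. So $P$ is transverse to the rays from the origin. The same inequality shows that $h(0,\cdot)>0$, and that $h/|t|$ decreases strictly from $+\infty$ to $b_\pm$ as $\pm t$ increases from $0$ to $\infty$. Thus the boundaries of the bodies $K_t/|t|$, $\pm t>0$, sweep out $\R^n\backslash B_\pm$ exactly once. It follows that $P$ meets each ray outside $C_+\cup C_-$ exactly once, and meets no other ray.

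Outside $C_+\cup C_-$ define $L$ as the positively homogeneous function of degree two which equals $1$ on $P$. On $C_\pm$ set $L=L_\pm$. For large $\pm t$ we have $L_\pm=1$ on $\{t\}\times\p K_t$. Hence $L=L_\pm$ on a neighborhood of $C_\pm\backslash0$, and $L$ is smooth.

It remains to find the signature at $v\in P$. There $\ell=\lambda\vartheta$, with $\lambda=2/\vartheta(v)>0$. A variation $(\tau,w)$ of $(t,\nu)$, with $w\perp\nu$, produces
\[
\dot v=\big(\tau,\ \tau\,\nabla_\nu\p_th+(\Hess_\nu h)w\big),\qquad
\dot\vartheta=\big(-\tau\,\p_t^2h-w\cdot\nabla_\nu\p_th,\ w\big).
\]
Since $\vartheta(\dot v)=0$, we get
\[
g_v(\dot v,\dot v)=\lambda\,\dot\vartheta(\dot v)=\lambda\big(-\tau^2\,\p_t^2h+\Hess_\nu h(w,w)\big).
\]
By (\ref{adm}) this form has signature $(1,n-1)$. The vector $v$ is $g_v$-orthogonal to $T_vP$ and $g_v(v,v)=2$, so $g_v$ is Lorentzian.

Finally, for symmetric data $\sigma_-(s,\nu)=\sigma_+(s,-\nu)$. Using the same $\beta$ at both ends we obtain $h(-t,-\nu)=h(t,\nu)$. Then $P=-P$, and $L$ is reversible.
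\end{proof}

\begin{corollary}\label{cones}
Let $\dim V\ge3$. Two closed sharp convex cones are the causal cones of a smooth Lorentzian Lagrangian if and only if they satisfy (\ref{cond}) and their compact sections have smooth boundaries of positive curvature.
\end{corollary}

\begin{proof}
Necessity was seen in the previous proof. For sufficiency we must make each cone into a Lorentz-Finsler cone. Let $B_+$ be as in Step 1, with gauge function $N$. Let $\rho$ be a regularized maximum of $N^2-1$ and $\epsilon|x|^2-1/2$, with $\epsilon$ and the regularization parameter small. Near $B_+$ this function is smooth and has positive definite Hessian. It is negative on $\Int B_+$, and it equals $N^2-1$ near $\p B_+$. Put $L_+=t^2\rho(x/t)$. At $v=(1,x)$, $x\in B_+$, the Hessian of $L_+$ with respect to the splitting $\R v\oplus\ker t$ is
\[
\begin{pmatrix}2\rho&\dd\rho\\ \dd\rho&\Hess\rho\end{pmatrix}.
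\]
It is Lorentzian because $2\rho-(\Hess\rho)^{-1}(\dd\rho,\dd\rho)<0$. The other cone is treated in the same way.
\end{proof}

On a manifold we obtain the following consequence.

\begin{corollary}
In a smooth Finsler spacetime of dimension at least three, each tangent space contains exactly one timelike cone besides the future one. Call it past. There is a vector field $T$ such that $T$ is future timelike and $-T$ is past timelike, and there is a one-form which is positive on future causal vectors and negative on past causal vectors.
\end{corollary}

\begin{proof}
The first claim is Corollary \ref{two}. At a given point take the vector $e$ and the form $t$ of Step 1, and extend them smoothly. At nearby points $\ker t$ still contains no causal vector and $\pm e$ are still timelike, so $e$ and $t$ retain the required properties. These properties are convex, and a partition of unity completes the proof.
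\end{proof}

\subsection{Timelike subspaces}

A linear subspace is {\em timelike} ({\em spacelike}) if all its non-zero vectors are. Since $I$ has the homotopy type of $S^{p-1}$, one might expect it to contain a linear model of this sphere. The next theorem answers (iv).

\begin{theorem}\label{linear}
Let $p+q\ge3$. If $\min(p,q)\le1$, every smooth pseudo-Minkowski Lagrangian of signature $(p,q)$ admits a timelike subspace of dimension $p$ and a spacelike subspace of dimension $q$. If $p,q\ge2$, there is a smooth Lagrangian of signature $(p,q)$ with no timelike subspace of dimension $p$.
\end{theorem}

The example comes from a separately sublinear function which lies above no bilinear form. Such a function is the support function of a subadditive set-valued map without linear selections. That selection problem was studied by Protasov \cite{protasov}; we give an explicit function suited to our purpose.

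\begin{proof}
The definite case is trivial. For $p=1$, Corollary \ref{two} shows that the causal vectors lie in two cones, and these satisfy (\ref{cond}). Take the line $\R e$ and the hyperplane $\ker t$ of Step 1 above. For $q=1$ apply this to $-L$. Now let $p,q\ge2$.

{\em Step 1: a separately convex function.} For $j\in\mathbb{Z}_5$ let $e_j=(\cos\frac{2\pi j}5,\sin\frac{2\pi j}5)$. Then
\[
\sum_j e_j\otimes e_{2j}=0,\qquad e_{j-1}+e_{j+1}=\gamma e_j,\qquad \gamma=2\cos\tfrac{2\pi}5\in\big(0,\tfrac23\big).
\]
Let $a_j$ be the continuous function on $\R^2$ which is linear on each of the five sectors cut out by these vectors and satisfies $a_j(e_i)=\delta_{ij}$. A combination $\sum c_ja_j$ is convex if and only if $c_{j-1}+c_{j+1}\ge\gamma c_j$ for every $j$. This holds when one coefficient is $-1/3$ and the others are $1$. Define
\[
f(x,y)=\sum_{i,j}f_{ij}\,a_i(x)\,a_j(y),\qquad
f_{ij}=\begin{cases}-1/3&\text{if }j=2i,\\ 1&\text{otherwise.}\end{cases}
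\]
Each row and each column of $(f_{ij})$ has exactly one entry $-1/3$, and $a_j\ge0$. So $f$ is convex in $x$ and in $y$ separately, and $f(e_j,e_{2j})=-1/3$. We regard $f$ as a function on $\R^p\times\R^q$ which depends only on the first two coordinates of each factor. It is positively homogeneous of degree two.

{\em Step 2: smoothing.} The $a_j$ are Lipschitz, so the mixed derivatives of $f$ in $x$ and $y$ are bounded functions. Together with separate convexity, this gives a constant $C>0$ such that the second derivative of $f$ in any direction $(\xi,\zeta)\in\R^p\times\R^q$ is at least $-C|\xi||\zeta|$, in the sense of distributions. Let $m$ be a probability measure on ${\rm SO}(p+q)$ with smooth density, supported where $\|R-1\|\le\eta$, and set
\[
H(v)=\int f(Rv)\,\dd m(R)+C\eta\,|v|^2 .
\]
This function is positively homogeneous of degree two. It is smooth away from the origin, because the group is transitive on spheres. If $d$ is a unit vector in one of the two factors, then $Rd=(\xi,\zeta)$ has $|\xi||\zeta|\le\eta$, and so $\p_d^2H\ge C\eta$. Thus the blocks $H_{xx}$ and $H_{yy}$ of the Hessian are uniformly positive definite. Since $H\to f$ pointwise as $\eta\to0$, we can fix $\eta$ so that
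\begin{equation}\label{neg}
\sum_jH(e_j,e_{2j})<0 .
\end{equation}

{\em Step 3: a partial Legendre transform.} For $(x,w)\in\R^p\times\R^q$ put
\[
L(x,w)=\max_y\big(w\cdot y-H(x,y)\big).
\]
By uniform convexity in $y$, the map $(x,y)\mapsto(x,w)=(x,\nabla_yH)$ is a homogeneous diffeomorphism away from the origin. Hence $L$ is smooth there and positively homogeneous of degree two, and $\dd L=(-\nabla_xH,\,y)$. Evaluating its Hessian on the image of a variation $(\dot x,\dot y)$, we find that the mixed terms cancel and we are left with
\[
-H_{xx}(\dot x,\dot x)+H_{yy}(\dot y,\dot y).
\]
So $L$ is a pseudo-Minkowski Lagrangian of signature $(p,q)$.

Taking $y=0$ in the definition we see that $L(0,w)\ge0$. A timelike subspace of dimension $p$ would therefore be the graph of a linear map $M\colon\R^p\to\R^q$. But $\sum_je_{2j}\cdot Me_j=0$, so by (\ref{neg})
\[
\sum_jL(e_j,Me_j)\ge\sum_j\big(e_{2j}\cdot Me_j-H(e_j,e_{2j})\big)>0 .
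\]
Hence no such graph is timelike.
\end{proof}

\begin{remark}
We do not settle (iv) for reversible Lagrangians with $p,q\ge2$. In that case $E$ defines a hypersurface of projective space with non-degenerate second fundamental form, and (iv) is an instance of a conjecture of Arnold. See \cite{kn2} for a positive result in $\R P^3$, and \cite{kn3} for affine versions of the conjecture, including a surface which bounds a domain containing no line.
\end{remark}

\section{Conclusions}

In dimension at least three, the signature is the only invariant of a pseudo-Minkowski Lagrangian under homogeneous diffeomorphisms. For Finsler spacetimes in Beem's sense this means that the past cone is always well defined, and that the existence of exactly two cones need not be assumed.

Reversibility does matter for the relation between the two cones. Without it, they only have to meet at the origin alone and to contain a pair of opposite timelike vectors. Apart from this, their smooth positively curved sections, and the Lagrangians they carry, can be chosen freely.

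Theorems \ref{main} and \ref{pairs} concern one tangent space. We have not proved that the maps and extensions they provide can be chosen to depend smoothly on the base point, nor that $\Phi$ can be chosen odd when $L$ is reversible.

\end{document}
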